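\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KM}{\mathrm{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\lau}[1]{(\!(#1)\!)}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\trdeg}{trdeg}

\title[The Kato--Kuzumaki conjecture for Abhyankar fields]{The Kato--Kuzumaki conjecture for complete Abhyankar fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

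\begin{document}

\begin{abstract}
We prove the Kato--Kuzumaki conjecture for the completion of a function field over an algebraically closed field at any Abhyankar absolute value, in every characteristic. This covers the imperfect fields $k(x_1,\dots,x_m)\lau{t}$ with $k$ algebraically closed of characteristic $p$, for which the conjecture was known after perfection, and the completed residue fields of Abhyankar points of varieties over $\CC_p$. We also obtain a norm theorem for separably rationally connected varieties over these fields.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A scheme $Z$ of finite type over a field $K$ has, for each $q\ge0$, a \textit{norm group}
\[N_q(Z/K)=\big\langle N_{K'/K}\KM_q(K') : [K':K]<\infty,\ Z(K')\ne\emptyset\big\rangle\]
inside the Milnor $K$-group $\KM_q(K)$. The field $K$ is said to be $C_i^q$ if $N_q(Z/K')=\KM_q(K')$ whenever $K'/K$ is finite and $Z\subset\PP^N_{K'}$ is a hypersurface of degree $d$ with $d^i\le N$. Kato and Kuzumaki \cite{KK} conjectured that this happens exactly when $i+q\ge\dim K$. Here $\dim K$ is the cohomological dimension, modified at the characteristic to take account of imperfection. The case $i=0$ follows from the norm residue theorem. There are counterexamples among fields built by transfinite constructions \cite{Mer,CTM}, so the question is now asked of the fields which occur in geometry and arithmetic.

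Wittenberg \cite{Wit} proved that $p$-adic fields and totally imaginary number fields are $C_1^1$, and settled the conjecture for $\CC\lau{t_1}\lau{t_2}$. Izquierdo \cite{Izq} settled it for $\CC(x_1,\dots,x_m)$ and $\CC(x_1,\dots,x_m)\lau{t}$. Gambardella and Kartas \cite{GK} extended this to any number of Laurent variables. In characteristic $p$ they proved the conjecture for the \textit{perfections} of $\overline{\FF}_p(x_1,\dots,x_m)\lau{t_1}\cdots\lau{t_r}$ and $\FF_p\lau{t_1}\cdots\lau{t_r}$. Without perfection, they proved $C_1^r$ for the last field and for $\QQ_p\lau{t_1}\cdots\lau{t_{r-1}}$. Their method uses the model theory of tame fields, which are perfect, and passing to the perfection loses the $p$-primary part of the quotient $\KM_q(K)/N_q(Z/K)$.

We prove the whole conjecture, including its $p$-primary part, for a class of complete fields of arbitrary characteristic and residue characteristic. Let $k$ be an algebraically closed field which is complete for a non-archimedean absolute value, possibly the trivial one.

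\begin{definition}\label{def:abh}
A finitely generated valued extension $F/k$ of transcendence degree $n$ is \textit{Abhyankar} if
\[\trdeg(\widetilde F/\widetilde k)+\dim_\QQ\big((|F^\times|/|k^\times|)\otimes\QQ\big)=n,\]
where tildes denote residue fields. A \textit{complete Abhyankar field of dimension $n$} over $k$ is a finite extension of the completion of such an $F$.
\end{definition}

\begin{theorem}\label{thm:main}
A complete Abhyankar field of dimension $n$ over $k$ is $C_i^q$ if and only if $i+q\ge n$.
\end{theorem}

\begin{remark}
Taking $i=0$ shows that $n$ is the dimension of the field in the sense of \cite{KK}. So Theorem \ref{thm:main} is exactly the Kato--Kuzumaki conjecture for these fields.
\end{remark}

The $t$-adic absolute value on $E(t)$ gives the following special case.

\begin{corollary}\label{cor:laurent}
Let $E$ be finitely generated of transcendence degree $m$ over an algebraically closed field of any characteristic. The field $E\lau{t}$ is $C_i^q$ if and only if $i+q\ge m+1$.
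\end{corollary}

\begin{example}
Let $K$ be either $\overline{\FF}_2(x,y)\lau{t}$ or the completion of $\CC_2(x,y,z)$ for the Gauss norm. Both have dimension $3$. For any quartic $Z\subset\PP^{16}_K$, every element of $K^\times$ is a product of norms from fields over which $Z$ has a point. For any quartic $Z\subset\PP^4_K$, the same is true in $\KM_2(K)$. The quotient $\KM_q(K)/N_q(Z/K)$ is always killed by the degree of $Z$, so these assertions lie entirely at the residue characteristic.
\end{example}

For $i=1$ we can go beyond hypersurfaces. The next statement is a form of the property $C_{rc}^{n-1}$ introduced in \cite{GK}.

\begin{theorem}\label{thm:rc}
Let $K$ be a complete Abhyankar field of dimension $n\ge1$ over $k$. Every smooth, projective, separably rationally connected variety $Z/K$ satisfies
\[N_{n-1}(Z/K)=\KM_{n-1}(K).\]
\end{theorem}

In characteristic $0$, our argument combines with the transfer principle of \cite{GK} to allow further Laurent variables. The residue characteristic of $K$ is still arbitrary.

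\begin{theorem}\label{thm:iterated}
Let $K$ be a complete Abhyankar field of dimension $n$ and characteristic $0$. The field $K\lau{t_1}\cdots\lau{t_r}$ is $C_i^q$ if and only if $i+q\ge n+r$.
\end{theorem}

\begin{remark}
We do not settle the conjecture for two or more Laurent variables in characteristic $p$, or for finite constant fields. Our proof needs a dense subfield of the right transcendence degree, and $k\lau{t_1}\lau{t_2}$ has none.
\end{remark}

We follow the strategy of \cite{Izq} and \cite{GK}, which is to realise generators of $\KM_q(K)$ as norms from the finite layers of algebraic extensions that are $C_i$ in the sense of Lang. The extensions we use are supplied by the following result. A tuple is called \textit{independent} if polynomials in it have their Gauss norm (Definition \ref{def:indep}).

\begin{proposition}[=Proposition \ref{prop:main}]
Let $K$ be a complete Abhyankar field of dimension $n$ over $k$. Let $x_1,\dots,x_q\in K$ be independent, and let $L$ be the algebraic closure of $k(x_1,\dots,x_q)$ in $\overline K$. Then $KL$ is $C_{n-q}$, and $\{x_1,\dots,x_q\}$ is a norm from every finite subextension of $KL/K$.
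\end{proposition}

In \S\ref{sec:gauss} we treat completed rational function fields. The point is that $KL$, although in general neither complete nor perfect, has separable completion. This lets us use Moret-Bailly's closed image theorem in place of model theory. In \S\ref{sec:perturb} a perturbation argument shows that every independent $n$-tuple can serve as a system of coordinates on $K$, and we deduce Theorem \ref{thm:main}. Theorems \ref{thm:rc} and \ref{thm:iterated} are proved in \S\ref{sec:further}.

\subsection*{Conventions} Absolute values are non-archimedean and may be trivial. A valuation may have any rank. The absolute value of a complete field is always extended to a fixed algebraic closure, and composita are formed there. Hypersurfaces need not be smooth or reduced.

\section{Notation}

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{p{.17\textwidth}p{.74\textwidth}}
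Symbol & Meaning\\
\hline
$k$ & A complete, algebraically closed ground field\\
$\overline K$, $\widehat K$, $\widetilde K$ & Algebraic closure, completion and residue field of $K$\\
$\KM_q(K)$ & Milnor $K$-group, with $\KM_0(K)=\ZZ$\\
$N_q(Z/K)$ & Norm group of $Z$ in $\KM_q(K)$\\
$\gr K$, $\kappa(K)$ & Graded reduction of $K$ and its fraction field (\S\ref{sec:indep})\\
$\mathrm{in}(a)$ & Leading form of $a\in K^\times$ in $\gr K$\\
$\HH(x)$ & Completion of $k(x)$, for an independent tuple $x$
\end{tabular}
\end{center}

\section{Background}

\subsection{Norm groups}
The norm maps of Milnor $K$-theory are transitive and satisfy the projection formula \cite[\S7.3]{GS}. Hence $C_i^q$ implies $C_i^{q+1}$, and it clearly implies $C_{i+1}^q$. If $Z$ has a point of degree $m$, then $m\KM_q(K)\subset N_q(Z/K)$.

Norms are also compatible with base change \cite[\S7.3]{GS}. Let $F'/F$ be finite and $K/F$ arbitrary, and let the local factors of $K\otimes_FF'$ have residue fields $K_j$ and lengths $m_j$. For $\gamma\in\KM_q(F')$ we have
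\begin{equation}\label{eqn:base}\tag{$*$}
(N_{F'/F}\gamma)_K=\sum_j m_j\,N_{K_j/K}(\gamma_{K_j}).
\end{equation}

\subsection{Rational points and closed images}
A field is $C_i$ if every form of degree $d\geq 1$ in more than $d^i$ variables has a non-trivial zero. By the theorems of Tsen, Lang and Nagata \cite{Lang,Nag}, a field of transcendence degree $i$ over an algebraically closed field is $C_i$, and an algebraic extension of a $C_i$ field is $C_i$.

To pass from a dense subfield to the whole field, we use Moret-Bailly's extension of Greenberg's theorem \cite{Gre}.

\begin{theorem}[{\cite[Theorem 1.3]{MB}}]\label{thm:MB}
Let $M$ be a henselian valued field such that $\widehat M/M$ is separable. If $X\to S$ is a proper morphism of $M$-schemes of finite type, then the image of $X(M)$ is closed in $S(M)$ for the valuation topology.
\end{theorem}

\subsection{Independent tuples}\label{sec:indep}

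\begin{definition}\label{def:indep}
Let $K/L$ be an extension of fields with absolute values. A tuple $x=(x_1,\dots,x_m)$ in $K^\times$ is \textit{independent over $L$} if
\[\Big|\sum_\alpha c_\alpha x^\alpha\Big|=\max_\alpha|c_\alpha x^\alpha|\]
for every finite sum over $\alpha\in\ZZ_{\ge0}^m$ with $c_\alpha\in L$. When $L=k$ we just say \textit{independent}.
\end{definition}

It is convenient to express this using Temkin's graded reduction \cite{Tem},
\[\gr K=\bigoplus_{s>0}\{a:|a|\le s\}/\{a:|a|<s\}.\]
This is an integral domain, and it does not change on completing $K$. Its fraction field $\kappa(K)$ is generated by the leading forms $\mathrm{in}(a)$, which are multiplicative in $a$.

\begin{lemma}\label{lem:graded}
Let $K/L$ be as above.
\begin{enumerate}
\item A tuple $x$ is independent over $L$ if and only if its leading forms are algebraically independent over $\kappa(L)$. In that case they generate $\kappa(L(x))$ over $\kappa(L)$.
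\item We have $\trdeg(\kappa(K)/\kappa(L))=\trdeg(\widetilde K/\widetilde L)+\dim_\QQ((|K^\times|/|L^\times|)\otimes\QQ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equality in Definition \ref{def:indep} fails exactly when the leading forms of the largest terms sum to zero. This is a non-trivial homogeneous relation over $\gr L$, and any relation over $\gr L$ is a sum of homogeneous ones. If $x$ is independent, then the leading form of a polynomial in $x$ is the sum of the leading forms of its largest terms. This proves (1).

For (2), lift a transcendence basis of $\widetilde K/\widetilde L$ and a maximal $\ZZ$-independent subset of $|K^\times|/|L^\times|$. The lifts are independent over $L$. Any $a\in K^\times$ has a positive power which is the product of an element of $L^\times$, a Laurent monomial in the lifts and an element of absolute value $1$. Hence $\mathrm{in}(a)$ is algebraic over the field generated by $\kappa(L)$ and the leading forms of the lifts.
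\end{proof}

In particular, $\kappa(K)/\kappa(L)$ is algebraic when $K/L$ is. In a complete Abhyankar field of dimension $n$, every independent tuple extends to an independent $n$-tuple.

We also need the following case of the generalised stability theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Kuh}}]\label{thm:stable}
Let $x$ be an independent tuple. Every finite extension of the henselisation of $k(x)$ has degree $ef$, where $e$ is its ramification index and $f$ its residue degree.
\end{theorem}

\section{Gauss fields}\label{sec:gauss}

We establish the two halves of Proposition \ref{prop:main} separately. The first concerns rational points and, for now, only the fields $\HH(x)$. The second concerns norms and is purely algebraic.

\subsection{Rational points}
Fix an independent tuple $x=(x_1,\dots,x_n)$ and an integer $0\le q\le n$. Let $L$ be the algebraic closure of $k(x_1,\dots,x_q)$ in $\overline{\HH(x)}$, and put
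\[y=(x_{q+1},\dots,x_n),\qquad M_0=L(y),\qquad M=\HH(x)L.\]

\begin{lemma}\label{lem:admissible}
The field $M$ is henselian and contains $M_0$ as a dense subfield. The extensions $\widehat M/M$ and $M/M_0$ are separable.
\end{lemma}

\begin{proof}
The field $M$ is algebraic over a complete field, so is henselian. It is spanned by $L$ over $\HH(x)$. Approximating the coefficients by elements of $k(x)$ shows that $M_0$ is dense.

For separability we may assume that the characteristic is $p>0$. By Mac Lane's criterion, it suffices to show that $y$ is a $p$-basis of both $M_0$ and $M$, and remains $p$-independent in $\widehat M$.

The space $\HH(x)^p[x]$ has finite dimension over the complete field $\HH(x)^p$, so is closed in $\HH(x)$. It contains $k(x)$ because $k$ is perfect, and so it is all of $\HH(x)$. Since $x_1,\dots,x_q$ lie in $L=L^p$, we deduce that $M=M^p[y]$. Clearly also $M_0=M_0^p[y]$.

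By Lemma \ref{lem:graded}, the field $\kappa(L)$ is algebraic over $\kappa(k)(\mathrm{in}(x_1),\dots,\mathrm{in}(x_q))$, and so $y$ is independent over $L$. Let $\alpha$ run over $\{0,\dots,p-1\}^{n-q}$. For $a_\alpha\in L[y]$, the polynomials $a_\alpha^py^\alpha$ have no monomial in common, so
\[\Big|\sum_\alpha a_\alpha^py^\alpha\Big|=\max_\alpha|a_\alpha^py^\alpha|.\]
This identity extends to $a_\alpha\in M_0$ by clearing denominators, and then to $a_\alpha\in\widehat M$ by continuity. Therefore the $y^\alpha$ are linearly independent over $\widehat M^p$, as required.
\end{proof}

\begin{proposition}\label{prop:gauss}
The field $M$ is $C_{n-q}$.
\end{proposition}

\begin{proof}
Suppose $d^{n-q}\le N$, and let $S$ be the affine space of forms of degree $d$ in $N+1$ variables. The universal zero locus in $\PP^N\times S$ is proper over $S$. By Lemma \ref{lem:admissible} and Theorem \ref{thm:MB}, the forms with a non-trivial zero over $M$ make up a closed subset of $S(M)$. The field $M_0$ has transcendence degree $n-q$ over the algebraically closed field $L$, so is $C_{n-q}$. Our closed subset therefore contains the dense subset $S(M_0)$.
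\end{proof}

\subsection{Norms}
The next lemma follows from the known case $i=0$ of the conjecture, but Tsen's theorem is enough to prove it.

\begin{lemma}\label{lem:tautological}
Let $x_1,\dots,x_q$ be algebraically independent over $k$, and put $F=k(x_1,\dots,x_q)$. The symbol $\{x_1,\dots,x_q\}\in\KM_q(F)$ is a norm from every finite extension $F'/F$.
\end{lemma}

\begin{proof}
If $q=0$, then $F'=F$. Otherwise, put $F_1=k(x_1,\dots,x_{q-1})$ and work inside $\overline F$. The field $\overline{F_1}(x_q)$ is $C_1$. Let $P$ be the norm form of its extension $F'\overline{F_1}$, of degree $m$ in $m$ variables. The form $P-x_qz^m$ has a non-trivial zero, and there $z\ne0$. So $x_q$ is the norm of some $b\in F'\overline{F_1}$.

Choose a finite extension $F_2/F_1$ large enough that $b\in F'F_2$ and $[F'F_2:F_2(x_q)]=m$. Then $x_q=N_{F'F_2/F_2(x_q)}(b)$. By induction on $q$, we have $\{x_1,\dots,x_{q-1}\}=N_{F_2/F_1}(\beta)$ for some $\beta$. By \eqref{eqn:base} and the projection formula,
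\[N_{F'F_2/F}(\beta\cdot\{b\})=N_{F_2(x_q)/F}(\beta\cdot\{x_q\})=\{x_1,\dots,x_q\}.\]
The norm on the left factors through $\KM_q(F')$.
\end{proof}

\begin{corollary}\label{cor:norm}
Let $K$ be any extension of $F$, and let $L$ be the algebraic closure of $F$ in $\overline K$. Then $\{x_1,\dots,x_q\}\in\KM_q(K)$ is a norm from every finite subextension of $KL/K$.
\end{corollary}

\begin{proof}
Each finite subextension lies in $KF'$ for some finite normal extension $F'/F$. By normality, all residue fields of $K\otimes_FF'$ are $K$-isomorphic to $KF'$. Lemma \ref{lem:tautological} and \eqref{eqn:base} show that the symbol is a norm from $KF'$, and we conclude by transitivity.
\end{proof}

\section{Perturbations and Theorem \ref{thm:main}}\label{sec:perturb}

In this section $K$ is a complete Abhyankar field of dimension $n$ over $k$.

\subsection{The case $i+q\ge n$}
The entries of a symbol in $\KM_q(K)$ need not lie in the function field from which $K$ was built. In characteristic $p$ we cannot simply move them there, because norms from an inseparable extension need not form an open subgroup of $K^\times$. Instead, we move the coordinates.

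\begin{lemma}\label{lem:perturb}
For every independent $n$-tuple $x$ in $K$, the extension $K/\HH(x)$ is finite.
\end{lemma}

\begin{proof}
First suppose that $K=\widehat F$, with $F$ as in Definition \ref{def:abh}. Choose $x_j'\in F$ and $\rho<1$ with $|x_j/x_j'-1|\le\rho$ for all $j$. The tuples $x$ and $x'$ have the same leading forms, so $x'$ is independent. Hence $F/k(x')$ is finite and $K=F\cdot\HH(x')$.

Let $e$ and $f$ be the ramification index and residue degree of $F/k(x')$. They are also those of $K/\HH(x')$. As $\HH(x')$ contains the henselisation of $k(x')$, Theorem \ref{thm:stable} gives $[K:\HH(x')]\le ef$. Multiply lifts of a basis of the residue extension by elements whose absolute values represent the cosets of $|\HH(x')^\times|$. This produces $b_1,\dots,b_{ef}\in K$ with
\[\Big|\sum_ja_jb_j\Big|=\max_j|a_jb_j|\qquad\text{for all }a_j\in\HH(x').\]
By the degree bound, they form a basis of $K/\HH(x')$.

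The substitution $x'\mapsto x$ extends to an isometric $k$-isomorphism $\sigma:\HH(x')\to\HH(x)$. We claim that
\[|\sigma(a)-a|\le\rho|a|\qquad\text{for all }a\in\HH(x').\]
The elements $u$ with $|u-1|\le\rho$ form a multiplicative group, so the claim holds for monomials in $x'$. It then holds for polynomials by independence, for their quotients by the group property again, and in general by continuity.

Define an additive map $\Phi:K\to K$ by $\Phi(\sum a_jb_j)=\sum\sigma(a_j)b_j$. The last two displays give $|\Phi(c)-c|\le\rho|c|$ for all $c\in K$; in particular $\Phi$ is continuous. Given $c_0\in K$, put $c_{m+1}=c_m-\Phi(c_m)$. Then $|c_m|\le\rho^m|c_0|$ and $c_0=\Phi(\sum_{m\ge0}c_m)$. So $\Phi$ is surjective, which says that the $b_j$ span $K$ over $\HH(x)$.

In general $K$ is finite over some $\widehat F$. Let $K_s$ be the separable closure of $\widehat F$ in $K$. By Krasner's lemma, $K_s$ is the completion of a finite extension of $F$, which is again Abhyankar. Choose a power $Q$ of the characteristic exponent with $K^Q\subset K_s$. The tuple $x^Q=(x_1^Q,\dots,x_n^Q)$ in $K_s$ is independent, so $K_s/\HH(x^Q)$ is finite by the first case. Since $\HH(x^Q)\subset\HH(x)$, the lemma follows.
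\end{proof}

\begin{proposition}\label{prop:main}
Let $x_1,\dots,x_q\in K$ be independent, and let $L$ be the algebraic closure of $k(x_1,\dots,x_q)$ in $\overline K$. Then $KL$ is $C_{n-q}$, and $\{x_1,\dots,x_q\}$ is a norm from every finite subextension of $KL/K$.
\end{proposition}

\begin{proof}
Extend the tuple to an independent $n$-tuple $x$. By Lemma \ref{lem:perturb}, $KL$ is finite over $\HH(x)L$, which is $C_{n-q}$ by Proposition \ref{prop:gauss}. The second assertion is Corollary \ref{cor:norm}.
\end{proof}

There are enough symbols of this kind.

\begin{lemma}\label{lem:generate}
For $q\le n$, the group $\KM_q(K)$ is generated by the symbols of independent $q$-tuples.
\end{lemma}

\begin{proof}
Take a symbol $\{x_1,\dots,x_q\}$ such that $(x_1,\dots,x_{j-1})$ is independent but $(x_1,\dots,x_j)$ is not. By Lemma \ref{lem:graded}, $\mathrm{in}(x_j)$ is algebraic over $\kappa(k(x_1,\dots,x_{j-1}))$. As $j\le n$, there is some $u\in K^\times$ with $\mathrm{in}(u)$ transcendental over this field, and then $\mathrm{in}(x_ju)$ is transcendental too. Writing $x_j=(x_ju)/u$ expresses our symbol as a difference of two symbols whose first $j$ entries are independent. Now induct on $j$.
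\end{proof}

\subsection{The case $i+q<n$}
The converse is a standard computation with diagonal forms, which we include for completeness.

\begin{lemma}\label{lem:converse}
Let $\ell$ be a prime. Suppose that a field $E$ has a valuation $w$ whose residue field is algebraically closed of characteristic different from $\ell$, and whose value group $\Gamma$ satisfies $\dim_{\FF_\ell}\Gamma/\ell\Gamma>i+q$. Then $E$ is not $C_i^q$.
\end{lemma}

\begin{proof}
Choose $t_1,\dots,t_{i+q+1}\in E^\times$ whose values are linearly independent in $\Gamma/\ell\Gamma$. Let $Z\subset\PP^{\ell^i}$ be the hypersurface
\[\sum_{\alpha\in\{0,\dots,\ell-1\}^i}t_1^{\alpha_1}\cdots t_i^{\alpha_i}\,z_\alpha^\ell+t_{i+1}z^\ell=0,\]
and put $\tau=\{t_1,\dots,t_{i+1}\}$.

Let $E^h$ be the henselisation, and suppose that $Z$ has a point over a finite extension $E'/E^h$. Two non-zero terms of the equation must have the same value there. So some monomial in $t_1,\dots,t_{i+1}$, with exponents not all divisible by $\ell$, has value in $\ell w(E'^\times)$. By Hensel's lemma it is an $\ell$-th power in $E'$, and so is $-1$. Since $\{a,a\}=\{-1,a\}$, it follows that $\tau\in\ell\KM_{i+1}(E')$.

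By \eqref{eqn:base} and the projection formula, $\tau\cdot\nu$ is therefore divisible by $\ell$ over $E^h$ for every $\nu\in N_q(Z/E)$. On the other hand, $w$ induces a ring homomorphism $\KM_*(E^h)\to\bigwedge^*(\Gamma/\ell\Gamma)$, because $w(a)\wedge w(1-a)=0$. The image of $\{t_1,\dots,t_{i+q+1}\}$ is non-zero. Hence $\{t_{i+2},\dots,t_{i+q+1}\}$ is not in $N_q(Z/E)$, where for $q=0$ this symbol is $1\in\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the `if' direction we may assume that $i+q=n$. Finite extensions of $K$ are complete Abhyankar fields of dimension $n$, so it is enough to consider a hypersurface $Z\subset\PP^N_K$ of degree $d$ with $d^{n-q}\le N$. Let $(x_1,\dots,x_q)$ be independent. By Proposition \ref{prop:main}, $Z$ has a point over some finite subextension of $KL/K$, and $\{x_1,\dots,x_q\}$ is a norm from this subextension. Lemma \ref{lem:generate} now gives $N_q(Z/K)=\KM_q(K)$.

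For the `only if' direction, choose an independent $n$-tuple as in the proof of Lemma \ref{lem:graded}(2). Lemma \ref{lem:perturb} shows that $\widetilde K/\widetilde k$ is finitely generated, of transcendence degree $m$ say, and that $|K^\times|/|k^\times|$ is finitely generated of rank $n-m$. The latter group is torsion-free, as $|k^\times|$ is divisible. Local parameters at a smooth closed point of a model of $\widetilde K$ define a valuation on $\widetilde K$ with value group $\ZZ^m$ and residue field $\widetilde k$. Compose this with the valuation of $K$. The result has algebraically closed residue field, and its value group satisfies $\Gamma/\ell\Gamma\cong\FF_\ell^n$ for every prime $\ell$. So Lemma \ref{lem:converse} applies whenever $i+q<n$.
\end{proof}

\section{Theorems \ref{thm:rc} and \ref{thm:iterated}}\label{sec:further}

\subsection{Rationally connected varieties}
In this subsection, \textit{SRC} means smooth, projective and separably rationally connected. Every SRC variety over the function field of a curve over an algebraically closed field has a rational point, by Graber--Harris--Starr \cite{GHS} and de Jong--Starr \cite{dJS}. This takes the place of the Tsen--Lang theorem.

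\begin{lemma}\label{lem:rc}
Let $M$ be as in \S\ref{sec:gauss}, with $q=n-1$. Every SRC variety $Z$ over a finite extension $M'/M$ has an $M'$-point.
\end{lemma}

\begin{proof}
We first reduce to $M'=M$. In characteristic $p$ we have $[M:M^p]=p$ by the proof of Lemma \ref{lem:admissible}, and the same then holds for the separable closure $M_s$ of $M$ in $M'$. So $M'=M_s^{1/p^a}$ for some $a$, and $M'$ is isomorphic to $M_s$ as a field. Thus, in any characteristic, we may assume that $M'/M$ is separable. The Weil restriction of $Z$ to $M$ is then geometrically a product of conjugates of $Z$, so is SRC, and we may replace $Z$ by it.

Spread $Z$ out to a smooth projective family $X\to S$, where $S$ is an integral $M_0$-variety with function field contained in $M$. Thus $Z$ is the fibre at the resulting point $s\in S(M)$. Since $M/M_0$ is separable, we may shrink $S$ so that it has an \'etale map $\pi:S\to\mathbb{A}^r$. We may also assume that all fibres are SRC, as this is an open condition \cite[IV.3.11]{Kol}.

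Because $M$ is henselian, $\pi$ is a local homeomorphism on $M$-points \cite[\S3.1]{GGMB}. Because $M_0$ is dense in $M$, every neighbourhood of $s$ contains a point $s'$ with $\pi(s')\in M_0^r$. Such a point is defined over a finite extension of $M_0=L(x_n)$ inside $M$. This is the function field of a curve over $L$, so the fibre at $s'$ has an $M$-point. By Theorem \ref{thm:MB}, so does the fibre at $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rc}]
Take an independent tuple $(x_1,\dots,x_{n-1})$, let $L$ be as in Proposition \ref{prop:main}, and extend the tuple to an independent $n$-tuple $x$. By Lemma \ref{lem:perturb}, $KL$ is finite over $\HH(x)L$, so $Z(KL)\ne\emptyset$ by Lemma \ref{lem:rc}. Corollary \ref{cor:norm} gives $\{x_1,\dots,x_{n-1}\}\in N_{n-1}(Z/K)$, and we finish by Lemma \ref{lem:generate}.
\end{proof}

\subsection{Laurent series in characteristic $0$}
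We use two known transfer results. Let $M$ be a henselian valued field whose residue field $E$ has characteristic $0$ and is $C_j$.
\begin{enumerate}
\item[(a)] If the value group is $\ZZ$, then $M$ is $C_{j+1}$. This is Greenberg's theorem \cite{Gre} for $E\lau{t}$, combined with the Ax--Kochen--Ershov theorem.
\item[(b)] Suppose that $E$ carries a non-trivial henselian valuation, or has transcendence degree $j$ over an algebraically closed field. If the value group of $M$ is $\QQ$, then $M$ is $C_j$. This is \cite[Theorem A]{GK}, together with the fact, recalled there, that a non-trivially valued henselian field of characteristic $0$ is elementarily equivalent to a tame field.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:iterated}]
Write $K_j=K\lau{t_1}\cdots\lau{t_j}$. Composing the usual valuation of rank $r$ on $K_r$ with the valuation in the proof of Theorem \ref{thm:main}, we obtain the `only if' direction from Lemma \ref{lem:converse}.

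For the `if' direction, assume that $i+q=n+r$. A finite extension of $K_r$ is an iterated Laurent series field over a finite extension of $K$. So it is enough to consider a hypersurface $Z\subset\PP^N_{K_r}$ of degree $d$ with $d^i\le N$.

Elements of $\KM_q(K_r)$ which are divisible by every positive integer lie in $N_q(Z/K_r)$. The group $K_r^\times$ is generated by $K^\times$, the $t_j$ and the divisible groups $1+t_jK_{j-1}[[t_j]]$, and $-1$ lies in the divisible group $k^\times$. Moreover, $\KM_a(K)$ is divisible for $a>n$. Indeed, given $\gamma\in\KM_{a-1}(K)$, $c\in K^\times$ and $m\ge1$, the property $C_0^{a-1}$ shows that $\gamma=N_{K(c^{1/m})/K}(\gamma')$ for some $\gamma'$. Then $\gamma\cdot\{c\}$ is $m$ times the norm of $\gamma'\cdot\{c^{1/m}\}$. By Lemma \ref{lem:generate}, it therefore remains to treat the symbols
\[\theta=\{x_1,\dots,x_a\}\cdot\prod_{j\in J}\{t_j\},\qquad a+|J|=q,\]
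where $(x_1,\dots,x_a)$ is independent in $K$ and $J\subset\{1,\dots,r\}$.

Let $E_0=KL$ be the field given by Proposition \ref{prop:main} for this tuple. It is $C_{n-a}$. It is henselian for a non-trivial valuation unless the absolute value of $K$ is trivial, in which case it has transcendence degree $n-a$ over $L$. For $1\le j\le r$, put
\[E_j=E_{j-1}K_j\quad\text{if }j\notin J,\qquad E_j=E_{j-1}K_j(t_j^{1/m}:m\ge1)\quad\text{if }j\in J.\]
The field $E_j$ is henselian with residue field $E_{j-1}$, and its value group is $\ZZ$ or $\QQ$ respectively. By (a) and (b), $E_r$ is $C_i$, since $n-a+r-|J|=i$.

Hence $Z$ has a point over $E'=K'K_r(t_j^{1/m}:j\in J)$ for some $m$ and some finite subextension $K'$ of $KL/K$. Proposition \ref{prop:main} gives $\{x_1,\dots,x_a\}=N_{K'/K}(\beta)$ for some $\beta$. Each $t_j$ with $j\in J$ is the norm of $u_j=\zeta t_j^{1/m}$ from the corresponding extension of degree $m$, where $\zeta\in k$ satisfies $\zeta^m=(-1)^{m-1}$. These extensions and $K'K_r$ are linearly disjoint over $K_r$, so the projection formula gives
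\[\theta=N_{E'/K_r}\Big(\beta\cdot\prod_{j\in J}\{u_j\}\Big)\in N_q(Z/K_r).\qedhere\]
\end{proof}

\end{document}
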